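\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\GC}{\Gamma^2_{\rm C}}
\newcommand{\PC}{\mathcal{P}_{\rm C}}

\title[Jump dynamics under Carleman's condition]{Jump dynamics of Widom--Rowlinson type under Carleman's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An infinite system of jumping particles of two types in $\mathbb{R}^d$
is considered, in which particles of different types interact. For
repulsive interactions, Kozitsky and R\"ockner solved a restricted
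martingale problem with initial states that obey Ruelle's bound. We
prove that the unrestricted problem is well-posed whenever the jump
kernels and the truncated potentials are integrable and the initial
correlation functions satisfy Carleman's condition
$\sum_n\|k^{(n)}\|_\infty^{-1/n}=\infty$. The solutions come from one
strong Markov process on an explicit set of configurations. The
potentials may change sign, and in this class Carleman's condition is
necessary as well. For purely repulsive potentials, uniqueness can
fail under the bound $k^{(n)}\leq n^{pn}$ with any $p>3$, whereas for
repulsion of Riesz type it holds from every tempered configuration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In an infinite continuum particle system the local density is
usually unbounded, and so is the speed at which a perturbation can
travel. Whether the generator determines the dynamics may therefore
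depend on the initial state. We study this dependence for particles of
two types $i=0,1$ in $X=\mathbb{R}^d$, $d\geq1$. In a configuration
$\gamma=(\gamma_0,\gamma_1)$, a particle of type $i$ jumps from $x$ to
$x+\xi$ with rate
\begin{equation}\label{rate}
 a_i(\xi)\min\Big\{1;\ \exp\Big(-\sum_{z\in\gamma_{1-i}}\phi_i(z-x-\xi)\Big)\Big\}.
\end{equation}
Here $a_i\geq0$ and $\phi_i:X\to(-\infty,+\infty]$ are measurable. The
sum, called the \emph{energy} of the jump, is set to be $+\infty$ if
its positive part diverges. For $\phi_i\geq0$ the minimum is redundant,
and (\ref{rate}) is the jump version of the Widom--Rowlinson model
\cite{WR} introduced by Bara\'nska and Kozitsky \cite{BK}.

The closest earlier result is due to Kozitsky and R\"ockner
\cite[Theorem 3.5]{KR}. They take $\phi_i\geq0$ with $1-e^{-\phi_i}$
integrable, and bounded $a_i$ with finite moments up to order $d+1$.
The initial state is sub-Poissonian, i.e., its correlation functions
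obey Ruelle's bound $k^{(n)}\leq\varkappa^n$. They prove that the
martingale problem has exactly one solution with sub-Poissonian
marginals, that this solution is Markov, and that its configurations
are simple. The same class of states is used for the one-component
model in \cite{KR1} and for a logistic model in \cite{KR2}. Other
constructions concern different situations. Garcia and Kurtz \cite{GK}
treat births and deaths without motion. Penrose \cite{Pen} assumes a
finite range and a bounded total rate in each cell. Esaki and Tanemura
\cite{ET} study jump systems started from configurations typical for a
reversible measure.

Our only assumption on the kernels is
\begin{equation}\label{int}
 a_i\in L^1(X),\qquad \min\{1;|\phi_i|\}\in L^1(X),\qquad i=0,1,
\end{equation}
and Ruelle's bound is replaced by Carleman's condition
\begin{equation}\label{Carl}
 \sum_{n\geq1}\|k^{(n)}\|_{L^\infty}^{-1/n}=\infty .
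\end{equation}
Under these assumptions, Theorem \ref{1tm} gives existence, uniqueness
with no restriction on the marginals, and a strong Markov process with
deterministic starting points. Theorem \ref{2tm} shows that
(\ref{Carl}) is the exact growth condition for the models
(\ref{rate}), (\ref{int}). Theorem \ref{3tm} covers slowly decaying
repulsion, for which (\ref{int}) may fail. The proofs consist of the
following steps.
\begin{itemize}
\item[(a)] Each solution of the martingale problem is realized by
labelled particles driven by Poisson measures. For births and deaths,
a representation of this kind is in \cite{GK}.
\item[(b)] Two systems driven by the same noise are compared by means
of weighted sums $u_n(t)$ over chains of $n$ distinct particles, of
which only the last one has behaved differently in the two systems.
These sums satisfy $u_n'\leq u_{n+1}$, and their size is governed by
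$k^{(n)}$.
\item[(c)] Bang's proof \cite{Bang} of the Denjoy--Carleman theorem,
see also \cite[Sect. 2]{NSV}, is adapted to these inequalities. It
yields $u_1=0$.
\item[(d)] If Carleman's series converges, we build a random layered
state in which a signal arrives from infinity in finite time.
\end{itemize}
Sect. 2 contains the notation, and Sect. 3 the statements. Step (a) is
made in Sect. 4, steps (b) and (c) in Sect. 5, and step (d) in Sect. 6.
Theorem \ref{3tm} is proved in Sect. 7.

\section{Preliminaries}

\subsection{Configurations and correlation functions}
Set $\hX=X\times\{0,1\}$. For $x,z\in\hX$ and $\xi\in X$, the point
$x+\xi$ has the type of $x$, and $z-x\in X$ is the difference of the
positions. Functions on $X$ are also regarded as functions on $\hX$. By
$\Gamma^2$ we denote the set of locally finite counting measures
$\gamma=\sum_j\delta_{x_j}$ on $\hX$. We fix a measurable enumeration
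of their atoms, counted with multiplicity, by $\mathbb{N}$ or by an
initial segment of it. A configuration is \emph{simple} if the
positions of the $x_j$ are distinct. We write
$\gamma(f)=\int f\,d\gamma$, and for $f\geq0$ on $\hX^n$ we set
\[
 \langle f,\gamma\rangle=\sum_{\bj}f(x_{\bj}),\qquad
 x_{\bj}=(x_{j_1},\dots,x_{j_n}).
\]
Throughout, $\bj$ runs over ordered $n$-tuples of \emph{distinct}
labels. The correlation functions of a probability measure $\mu$ on
$\Gamma^2$ are defined by
$\int\langle f,\gamma\rangle\mu(d\gamma)=\int_{\hX^n}fk^{(n)}_\mu dx$.
We put $M_n(\mu)=\|k^{(n)}_\mu\|_{L^\infty}$, and $M_n(\mu)=\infty$ if
there is no such density.

\begin{definition}
The class $\PC$ consists of all $\mu$ such that $M_n(\mu)<\infty$ for
each $n$ and $\sum_nM_n(\mu)^{-1/n}=\infty$, where $1/0=\infty$.
\end{definition}

It contains the sub-Poissonian states. It also contains all states
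with $M_n\leq C^nn!$, such as mixed Poisson states with an
exponentially distributed intensity and permanental states with a
bounded kernel.

\subsection{Tempered configurations}
Fix $a\geq0$ with $\alpha:=\int_Xa(\xi)d\xi\in(0,\infty)$. For the
model (\ref{rate}) we take $a=\max\{a_0;a_1\}$. On nonnegative
functions define
\[
 (Af)(x)=\int_Xa(\xi)f(x+\xi)d\xi,\qquad R=\sum_{m\geq0}(2\alpha)^{-m}A^m .
\]
Then
\begin{equation}\label{R}
 f\leq Rf,\qquad ARf\leq2\alpha Rf,\qquad \|Rf\|_{L^1}=2\|f\|_{L^1}.
\end{equation}
By $A_l$ and $R_l$ we denote these operators acting in the $l$-th
variable. Fix a continuous integrable $\psi:X\to(0,1]$ and
$\lambda\geq2\alpha$ such that
\begin{equation}\label{psi}
 A\psi\leq\lambda\psi .
\end{equation}
One may always take $\psi=R\psi_0/2$, where
$\psi_0(x)=(1+|x|^{d+1})^{-1}$ is the weight used in \cite{KR}. If
$\int|\xi|^{d+1}a(\xi)d\xi<\infty$, one may take $\psi=\psi_0$, since
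$\psi_0(x+\xi)\leq2^d(1+|\xi|^{d+1})\psi_0(x)$.

The space of tempered configurations is
$\Gamma^2_*=\{\gamma:\gamma(\psi)<\infty\}$, with the topology of weak
convergence of the finite measures $\psi\gamma$. These measures form a
closed set, so $\Gamma^2_*$ is Polish. It carries each $\mu$ with
$M_1(\mu)<\infty$.

\section{The Statement}

\subsection{The Kolmogorov operator}
We consider
\begin{equation}\label{L}
 (LF)(\gamma)=\sum_{x\in\gamma}\int_Xa(\xi)c(x,\xi,\gamma-\delta_x)
 \big[F(\gamma-\delta_x+\delta_{x+\xi})-F(\gamma)\big]d\xi,
\end{equation}
where $c:\hX\times X\times\Gamma^2\to[0,1]$ is measurable. The model
(\ref{rate}) has this form. In Theorem \ref{1tm} we assume that, for
some measurable $b\geq0$,
\begin{equation}\label{Lip}
\begin{gathered}
 |c(x,\xi,\gamma)-c(x,\xi,\gamma')|\leq\int_{\hX}b(\xi,z-x)\,|\gamma-\gamma'|(dz),\\
 \bar b:=\int_{X^2}a(\xi)b(\xi,z)\,d\xi\,dz<\infty .
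\end{gathered}
\end{equation}
For the model (\ref{rate}), (\ref{int}) this holds with
$b(\xi,z)=\sum_i\min\{1;|\phi_i(z-\xi)|\}$. Indeed, if the integral in
the first line is less than one, the two energies either equal the
same infinity or differ by at most this integral. It remains to note
that $s\mapsto\min\{1;e^{-s}\}$ is $1$-Lipschitz.

Our test functions are $F_g(\gamma)=\exp(-\gamma(g\psi))$ with
$g\in C_{\rm b}(\hX)$. For complex $g$ with
$\operatorname{Re}g\geq\varepsilon\geq0$, (\ref{psi}) gives
\begin{equation}\label{LF}
 |LF_g(\gamma)|\leq(\alpha+\lambda)e^{\varepsilon}\|g\|_\infty\,
 \gamma(\psi)e^{-\varepsilon\gamma(\psi)} .
\end{equation}

\subsection{Formulating the results}

\begin{definition}\label{MP}
A probability measure on the space of c\`adl\`ag paths
$[0,\infty)\ni t\mapsto\gamma_t\in\Gamma^2_*$ solves the martingale
problem for $(L,\mu)$ if the initial configuration has law $\mu$ and
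$F_g(\gamma_t)-\int_0^tLF_g(\gamma_s)ds$ is a martingale for each real
$g\in C_{\rm b}(\hX)$ with $\inf g>0$. The problem is \emph{well-posed}
if it has exactly one solution.
\end{definition}

From now on, a subscript of $\gamma$ denotes time.

\begin{theorem}\label{1tm}
Assume (\ref{Lip}); in particular, this covers the model (\ref{rate})
under (\ref{int}). There is a Borel set $\GC\subset\Gamma^2_*$, given
in (\ref{GC}), such that $\mu(\GC)=1$ for all $\mu\in\PC$. For each
$\mu$ carried by $\GC$, the following holds.
\begin{itemize}
\item[(i)] The martingale problem for $(L,\mu)$ is well-posed. Its
solution is $P_\mu=\int P_\gamma\,\mu(d\gamma)$, where $P_\gamma$ is
the solution for $\delta_\gamma$.
\item[(ii)] Almost surely, $\gamma_t\in\GC$ for all $t$, and the family
$\{P_\gamma:\gamma\in\GC\}$ is strong Markov. If $\gamma_0$ is simple,
then almost surely all $\gamma_t$ and $\gamma_{t-}$ are simple.
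\item[(iii)] The law $\mu_t$ of $\gamma_t$ satisfies
$M_n(\mu_t)\leq e^{\alpha nt}M_n(\mu)$. Thus both $\PC$ and the class
of sub-Poissonian states are invariant.
\end{itemize}
\end{theorem}

\begin{theorem}\label{2tm}
Let $d\geq1$. In each of the following cases there exist a model
(\ref{rate}), with $a_0=a_1$ bounded and compactly supported, and a
state $\mu$ that have the listed properties and for which the
martingale problem has at least two solutions.
\begin{itemize}
\item[(i)] A nondecreasing sequence $\varkappa_n>0$ with
$\sum_n1/\varkappa_n<\infty$ is given; (\ref{int}) holds, and
$M_n(\mu)\leq\varkappa_n^n$ for all $n$.
\item[(ii)] A number $p>3$ is given; (\ref{int}) holds, $\phi_i\geq0$,
and $M_n(\mu)\leq n^{pn}$ for all $n$.
\item[(iii)] $\phi_i\geq0$, $\min\{1;\phi_i\}\in L^q(X)$ for each
$q>1$, and $M_n(\mu)\leq1$ for all $n$.
\end{itemize}
\end{theorem}

The first items of the two theorems combine as follows.

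\begin{corollary}\label{co}
Let $\varkappa_n>0$ be nondecreasing. The martingale problem is
well-posed for all models (\ref{rate}), (\ref{int}) and all $\mu$ with
$k^{(n)}_\mu\leq\varkappa_n^n$, $n\in\mathbb{N}$, if and only if
$\sum_n1/\varkappa_n=\infty$.
\end{corollary}

\begin{theorem}\label{3tm}
In the model (\ref{rate}), let $a_i\in L^1(X)$ and $\phi_i\geq0$.
Assume that $\beta_i=1-e^{-\phi_i}$ satisfies $A\beta_i\leq C\beta_i$
everywhere, for $i=0,1$ and some $C$. Then claims (i)--(iii) of Theorem
\ref{1tm} hold with the whole $\Gamma^2_*$ in place of $\GC$.
\end{theorem}

\subsection{Comments}
Theorem \ref{1tm} with $\psi=\psi_0$ contains \cite[Theorem 3.5]{KR}.
The functions $F_g$ of Definition \ref{MP} belong to the domain used
there, so our uniqueness statement applies to the solutions considered
there. Conversely, each $F$ in that domain is a smooth function of
finitely many integrals $\gamma(g\psi)$, with $F$ and $LF$ bounded. By
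Lemma \ref{easy} below, $P_\mu$ has the martingale property for such
$F$ too.

Theorem \ref{3tm} applies to $\phi_i(x)=|x|^{-s}$, with or without a
hard core, for any $s>0$ such that $\int|\xi|^sa(\xi)d\xi<\infty$.
Indeed, $\beta_i$ is then comparable to $(1+|x|)^{-s}$. Under the
moment assumption of \cite{KR}, this includes the whole non-integrable
range $s\leq d$. By Theorem \ref{2tm}(iii), integrability cannot be
dropped without some substitute.

The necessity in Corollary \ref{co} uses potentials of both signs. For
$\phi_i\geq0$ we do not determine the exact threshold: in the scale
$k^{(n)}\leq n^{pn}$, well-posedness holds for $p\leq1$ and can fail
for $p>3$. The potentials in all our counterexamples have infinite
range, and no reversibility is imposed.

\section{The Labelled Dynamics}

In this section (\ref{Lip}) is not used.

\subsection{The stochastic equation}
Let $U=[0,1]^{\mathbb{N}_0}$ carry the product Lebesgue measure
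$d\theta$. Let $\Pi_j$ be independent Poisson measures, relative to a
common filtration, with intensity $dt\,a(\xi)d\xi\,d\theta$. An atom
$(t,\xi,\theta)$ of $\Pi_j$ is a \emph{proposal} of particle $j$, and
$\theta_0$ is its \emph{mark}. A \emph{rule} is a jointly measurable
family of sets $U_j(\bx,\xi)\subset U$, $\bx=(x_k)$, of measure
$c(x_j,\xi,\sum_{k\neq j}\delta_{x_k})$. Except in Sect. 7, we use the
rule $\{\theta_0\leq c\}$. We look for adapted solutions of
\begin{equation}\label{SDE}
 x_j(t)=x_j(0)+\int_{(0,t]\times X\times U}\xi\,
 \one\{\theta\in U_j(\bx(s-),\xi)\}\,\Pi_j(ds,d\xi,d\theta),
\end{equation}
and write $\gamma_t=\sum_j\delta_{x_j(t)}$, always with
$\gamma_0\in\Gamma^2_*$. By $\bx^N$ we denote the process in which the
particles $j\leq N$ obey (\ref{SDE}) and the others stay at rest. It is
obtained by going through the proposals of $1,\dots,N$ in their time
order.

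Fix $T>0$. Let $S_j$ be the collection, with multiplicities, of the
points $x_j(0)+\sum_{e\in I}\xi_e$, where $I$ runs over all sets of
proposals of $j$ in $[0,T]$. Whichever proposals are accepted,
$x_j(t)\in S_j$ for $t\leq T$. Given $\gamma_0$, the sets $I$ of size
$m$ contribute $T^mA^mf(x_j(0))/m!$ to the mean of
$\sum_{y\in S_j}f(y)$. By independence, for $f\geq0$ we get
\begin{equation}\label{Mecke}
 \E\Big[\sum_{y\in S_{j_1}\times\dots\times S_{j_n}}f(y)\,\Big|\,\gamma_0\Big]
 =\big(e^{T(A_1+\dots+A_n)}f\big)(x_{\bj}(0)).
\end{equation}

\begin{lemma}\label{easy}
For each solution of (\ref{SDE}), the process $\gamma_t$ solves the
martingale problem. It preserves simplicity and satisfies the bound on
$M_n$ as stated in Theorem \ref{1tm}. The martingale property also
holds for each $C^1$ function $F$ of finitely many integrals
$\gamma(g\psi)$, $g\in C_{\rm b}(\hX)$, with $F$ and $LF$ bounded.
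\end{lemma}

\begin{proof}
By (\ref{Mecke}) and (\ref{psi}), $\sum_j\max_{S_j}\psi<\infty$ almost
surely. Hence $\gamma_t$ is c\`adl\`ag in $\Gamma^2_*$ by dominated
convergence. Given $\gamma_0$, the sum of $\psi(x)+\psi(x+\xi)$ over
all jumps $x\to x+\xi$ made in $[0,T]$ has mean at most
$(\alpha+\lambda)Te^{\lambda T}\gamma_0(\psi)$. So the increments of
$\gamma_t(g\psi)$, and then of $F(\gamma_t)$, are absolutely convergent
sums of jumps. Compensating them gives the martingale property.

The displacements $\xi_e$ have a density. So if $\gamma_0$ is simple,
then almost surely no point of $S_j$ has the same position as a point
of $S_k$, $k\neq j$. Finally, (\ref{Mecke}) yields
$\E\langle f,\gamma_T\rangle\leq M_n(\mu)e^{\alpha nT}\|f\|_{L^1(\hX^n)}$.
\end{proof}

\subsection{Labelling a solution of the martingale problem}
We use two standard facts.

The first is a special case of \cite[Theorem II.2.42]{JS}. Let $Y$ be
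an adapted c\`adl\`ag process in $\mathbb{R}^m$, and let $K_t(dy)$ be a
predictable kernel on $\mathbb{R}^m\setminus\{0\}$ with
$\int_0^T\!\int|y|K_t(dy)dt<\infty$ for all $T$. Suppose that
\[
 e^{\mathrm{i}\zeta\cdot Y_t}-\int_0^te^{\mathrm{i}\zeta\cdot Y_s}
 \int(e^{\mathrm{i}\zeta\cdot y}-1)K_s(dy)\,ds
\]
is a local martingale for each $\zeta\in\mathbb{R}^m$. Then $Y-Y_0$ is
the sum of its jumps, and its jump measure has compensator $K_t(dy)dt$.

The second is Watanabe's characterization \cite[Theorem II.4.8]{JS}. An
integer-valued random measure whose compensator is deterministic and
absolutely continuous in time is a Poisson measure relative to the
filtration.

\begin{lemma}\label{lift}
Fix a rule. Each solution of the martingale problem can be written, on
an extension of the probability space, as
$\gamma_t=\sum_j\delta_{x_j(t)}$ with $\bx$ solving (\ref{SDE}).
\end{lemma}

\begin{proof}
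\underline{The jumps}. Set
\[
 \nu(dt,dx,d\xi)=dt\,\gamma_{t-}(dx)\,a(\xi)c(x,\xi,\gamma_{t-}-\delta_x)d\xi,
 \qquad \sigma_N=\inf\{t:\gamma_t(\psi)>N\}.
\]
Then $\sigma_N\to\infty$, and by (\ref{psi}) the function
$\psi(x)+\psi(x+\xi)$ is $\nu$-integrable over bounded time intervals.
Take a real $g\in C_{\rm b}(\hX)$ and $\varepsilon>0$. The martingale
identities for $F_{\varepsilon+zg}$ hold for small real $z$. By
(\ref{LF}) they are analytic in the strip
$|\operatorname{Re}z|\,\|g\|_\infty<\varepsilon$, so they hold for
$z=-\mathrm{i}$. Stopping at $\sigma_N$ and letting $\varepsilon\to0$,
we obtain the local martingale property for
$\exp(\mathrm{i}\gamma(g\psi))$. Hence the first fact applies to each
vector $(\gamma_t(g_k\psi))_{k\leq m}$.

Now take a sequence $(g_k)$ that separates finite signed measures. The
map
\[
 (x,\xi)\mapsto\big((g_k\psi)(x+\xi)-(g_k\psi)(x)\big)_{k\geq1}
\]
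is injective on $\{\xi\neq0\}$, so its image is a Borel set. By a
monotone class argument, the jump measure of
$(\gamma_t(g_k\psi))_{k\geq1}$ is compensated by the image of $\nu$
under this map. It is therefore carried by that Borel set. We obtain a
point measure $\mathsf{N}(dt,dx,d\xi)$ with compensator $\nu$ such that
\[
 \gamma_t=\gamma_0+\int_{(0,t]\times\hX\times X}(\delta_{x+\xi}-\delta_x)\,d\mathsf{N},
 \qquad \int_{(0,t]\times\hX\times X}(\psi(x)+\psi(x+\xi))\,d\mathsf{N}<\infty .
\]
In particular, in a bounded time only finitely many atoms of
$\mathsf{N}$ start or end at any given point.

\underline{The labels}. Attach to each atom of $\mathsf{N}$ an
independent uniform $w\in(0,1)$, revealed at the time of the atom.
Define $x_1(\cdot),x_2(\cdot),\dots$ successively, starting from the
enumeration of $\gamma_0$. At an atom $(t,x,\xi,w)$, particle $j$ moves
to $x+\xi$ if
\[
 x_j(t-)=x\quad\text{and}\quad
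 \lceil w\gamma_{t-}(\{x\})\rceil=\#\{k\leq j:x_k(t-)=x\}.
\]
Its jump intensity is at most $\alpha$, so its path is defined for all
times. Checking the finitely many atoms that start or end at a given
point, we get $\sum_{k\leq j}\delta_{x_k(t)}\leq\gamma_t$. Hence the
jumps of $j$ have intensity exactly
$a(\xi)c(x_j(t-),\xi,\gamma_{t-}-\delta_{x_j(t-)})$.

Let $\eta_t=\gamma_t-\sum_j\delta_{x_j(t)}\geq0$, so that $\eta_0=0$.
The atoms used by no label have compensator at most
$dt\,\eta_{t-}(dx)a(\xi)d\xi$, and $\eta_t(\psi)$ is at most the sum of
$\psi(x+\xi)$ over these atoms up to time $t$. Thus
\[
 \E\,\eta_{t\wedge\sigma_N}(\psi)\leq\lambda\,\E\int_0^{t\wedge\sigma_N}\eta_s(\psi)ds
 \leq\lambda Nt .
\]
By Gr\"onwall's inequality both expectations vanish. So every atom is
used, and $\eta\equiv0$.

\underline{The noise}. To each jump $(t,\xi)$ of particle $j$ attach a
point $\theta$ uniformly distributed in $U_j(\bx(t-),\xi)$. Add those
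atoms of an independent Poisson measure with intensity
$dt\,a(\xi)d\xi\,d\theta$ for which $\theta\notin U_j(\bx(t-),\xi)$.
The resulting measures $\Pi_j$ have no common atom times, and each has
compensator $dt\,a(\xi)d\xi\,d\theta$. By Watanabe's characterization
they are independent Poisson measures. Equation (\ref{SDE}) holds by
construction.
\end{proof}

\section{Uniqueness and Existence}

\subsection{A lemma of Denjoy--Carleman type}
The following is Bang's argument \cite{Bang,NSV}, arranged for
one-sided inequalities.

\begin{lemma}\label{Bang}
Let $M_n\in[0,\infty)$ satisfy $\sum_nM_n^{-1/n}=\infty$. Let
$u_n:[0,T]\to[0,M_n]$, $n\geq1$, be measurable functions with
\[
 u_n(0)=0,\qquad u_n(t)-u_n(s)\leq\int_s^tu_{n+1}(r)dr,\quad s\leq t .
\]
Then $u_1\equiv0$.
\end{lemma}

\begin{proof}
Iteration gives $u_1\leq M_nT^{n-1}/(n-1)!$. We may therefore assume
that all $M_n$ are positive and $M_n^{1/n}\to\infty$. Let
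$\widetilde M_n$ be the greatest log-convex minorant of
$(M_n)_{n\geq1}$. There are indices $1=n_0<n_1<\cdots$ and a
nondecreasing sequence $q_k>0$ such that
\[
 \widetilde M_{n_k}=M_{n_k},\qquad
 \widetilde M_n/\widetilde M_{n-1}=q_k\quad\text{for }n_{k-1}<n\leq n_k .
\]
Set $h_k=(n_k-n_{k-1})\log2/(4q_k)$. Carleman's inequality
$\sum_n(s_1\cdots s_n)^{1/n}\leq e\sum_ns_n$, with $s_1=1/M_1$ and
$s_n=\widetilde M_{n-1}/\widetilde M_n$, shows that $\sum_kh_k=\infty$.

The function $\Phi_k=\sum_{n<n_k}4^{-n}u_n/\widetilde M_n$ satisfies
\[
 \Phi_k(t)-\Phi_k(s)\leq4q_k\int_s^t\big(\Phi_k(r)+4^{-n_k}\big)dr .
\]
Suppose that $\Phi_k\leq4^{-n_k}$ on $[0,s]$. By Gr\"onwall's
inequality,
\[
 \Phi_{k-1}\leq\Phi_k\leq2\cdot4^{-n_k}\,2^{n_k-n_{k-1}}\leq4^{-n_{k-1}}
 \quad\text{on }[0,s+h_k]\cap[0,T].
\]
Start this descent with $s=0$ from an arbitrarily large index. Since
$\sum_k h_k=\infty$, we get $\Phi_k\leq4^{-n_k}$ on $[0,T]$ for each
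$k$. Thus $u_1\leq4M_14^{-n_k}\to0$.
\end{proof}

\subsection{The weights of chains}
For $y\in X^n$, let $y^{l,\xi}$ be obtained from $y$ by replacing $y_l$
with $y_l+\xi$. Define $W_n:X^n\to[0,\infty]$ by $W_1=\psi$ and
\begin{equation}\label{W}
\begin{gathered}
 B_n(y,z)=\int_Xa(\xi)b(\xi,z-y_n)\big[W_n(y)+W_n(y^{n,\xi})\big]d\xi,\\
 W_{n+1}=R_nR_{n+1}B_n .
\end{gathered}
\end{equation}
Then
\begin{equation}\label{W1}
 B_n\leq W_{n+1},\qquad \|W_{n+1}\|_{L^1}=8\bar b\|W_n\|_{L^1},\qquad
 A_lW_n\leq\lambda W_n\quad(l\leq n).
\end{equation}
The first two relations follow from (\ref{R}). So does the third one
for the last two variables of $W_{n+1}$. For $l<n$ it passes from $W_n$
to $W_{n+1}$, because the operations in (\ref{W}) do not involve $y_l$
and hence commute with $A_l$.

Set $Z_n(\gamma)=\langle W_n,\gamma\rangle$ and
\begin{equation}\label{GC}
 \GC=\Big\{\gamma:\ Z_n(\gamma)<\infty\text{ for all }n,\ \
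 \sum_nZ_n(\gamma)^{-1/n}=\infty\Big\}.
\end{equation}

\begin{lemma}\label{full}
Each $\mu\in\PC$ is carried by $\GC$. A solution of (\ref{SDE}) that
starts in $\GC$ almost surely stays there for all times.
\end{lemma}

\begin{proof}
Let $Y_n\geq0$ be random variables with $\E Y_n\leq C^nM_n<\infty$.
Then $\sum_n(2C)^{-n}Y_n/M_n$ is almost surely finite, where $0/0=0$.
Hence $\sum M_n^{-1/n}=\infty$ implies $\sum Y_n^{-1/n}=\infty$ almost
surely.

For the first claim take $Y_n=Z_n$, whose $\mu$-mean is at most
$2^n\|W_n\|_{L^1}M_n(\mu)$. For the second one, condition on $\gamma_0$
and take $Y_n=\sup_{t\leq T}Z_n(\gamma_t)$. By (\ref{Mecke}) and
(\ref{W1}), its mean is at most $e^{\lambda nT}Z_n(\gamma_0)$.
\end{proof}

\subsection{Comparing two systems}
Fix an initial configuration $\gamma\in\GC$. Let $\bx^\infty$ stand for
any solution of (\ref{SDE}), if there is one.

\begin{lemma}\label{comp}
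For each $N\in\mathbb{N}$ choose $N'\in[N,\infty]$. Let $\tau_j$ be the
first time at which the $j$-th paths of $\bx^N$ and $\bx^{N'}$, driven
by the same noise, differ. Then $\mathbb{P}(\tau_j\leq T)\to0$ as
$N\to\infty$, for all $j$ and $T$.
\end{lemma}

\begin{proof}
Write $\bx=\bx^N$ and $\bx'=\bx^{N'}$. For $\bj=(j_1,\dots,j_n)$, let
$I_{\bj}(t)$ be the indicator of the event that $\tau_{j_n}\leq t$ and
$\tau_{j_l}>t$ for all $l<n$. Set
\[
 G_{\bj}(t)=I_{\bj}(t)\big[W_n(x_{\bj}(t))+W_n(x'_{\bj}(t))\big],\qquad
 u_n(t)=e^{\lambda n(T-t)}\sum_{\bj}\E\,G_{\bj}(t).
\]
Then $u_n(0)=0$, and $u_n\leq2e^{2\lambda nT}Z_n(\gamma)$ on $[0,T]$ by
(\ref{Mecke}). The process $G_{\bj}$ changes only at the proposals of
$j_1,\dots,j_n$. We bound its upward jumps.

Let $I_{\bj}(t-)=1$. A proposal of $j_l$ with displacement $\xi$
increases $G_{\bj}$ by at most
$W_n(x_{\bj}(t-)^{l,\xi})+W_n(x'_{\bj}(t-)^{l,\xi})$. By (\ref{W1}),
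the mean rate of such increases is at most $\lambda nG_{\bj}(t-)$.

Let $I_{\bj}(t-)=0$. An increase is possible only if $\tau_{j_l}\geq t$
for all $l\leq n$ and a proposal of $j_n$ is accepted in exactly one of
the systems. With $y=x_{\bj}(t-)=x'_{\bj}(t-)$, the increase equals
$W_n(y)+W_n(y^{n,\xi})$. If $j_n\leq N$, then by (\ref{Lip}) the marks
for which this happens have measure at most
\[
 \sum_{k:\,\tau_k<t}\big[b(\xi,x_k(t-)-y_n)+b(\xi,x'_k(t-)-y_n)\big].
\]
Each $k$ in this sum differs from $j_1,\dots,j_n$, and
$I_{(\bj,k)}(t-)=1$. Since $B_n\leq W_{n+1}$, the mean rate of increase
is at most $\sum_{k\notin\bj}G_{(\bj,k)}(t-)$. If $j_n>N$, this rate is
at most $(\alpha+\lambda)W_n(y)$.

Now take expectations and sum over $\bj$. The factor
$e^{\lambda n(T-t)}$ cancels the term $\lambda nG_{\bj}$, and we obtain
\begin{equation}\label{hier}
\begin{gathered}
 u_n(t)-u_n(s)\leq\int_s^t\big(u_{n+1}(r)+\varepsilon_{n,N}\big)dr,\\
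 \varepsilon_{n,N}=(\alpha+\lambda)e^{2\lambda nT}\sum_{\bj:\,j_n>N}W_n(x_{\bj}(0)).
\end{gathered}
\end{equation}
Since $Z_n(\gamma)<\infty$, we have $\varepsilon_{n,N}\to0$ as
$N\to\infty$.

By (\ref{hier}), $u_n(t)-C_nt$ is nonincreasing for some $C_n$
independent of $N$. By Helly's theorem, each sequence $N\to\infty$ has
a subsequence along which all $u_n$ converge pointwise on $[0,T]$. The
limits satisfy the assumptions of Lemma \ref{Bang} with
$M_n=2e^{2\lambda nT}Z_n(\gamma)$. Hence $u_1(T)\to0$. Finally,
$u_1(T)\geq\E[\one\{\tau_j\leq T\}\min_{S_j}\psi]$, and the minimum is
positive and does not depend on $N$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{1tm}}\label{end}
\underline{Existence}. Let $\gamma\in\GC$. By Lemma \ref{comp}, there
are adapted paths $x_j$ such that $x_j^N=x_j$ on $[0,T]$ with
probability tending to one. We check (\ref{SDE}) for a fixed $j$.

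Let $c^N(t,\xi)$ and $c(t,\xi)$ be the acceptance probabilities of $j$
computed from $\bx^N(t)$ and $\bx(t)$. Set
\[
 \Delta_N(t)=\one\{x_j^N(t)=x_j(t)\}\int_Xa(\xi)|c^N(t,\xi)-c(t,\xi)|d\xi\leq\alpha .
\]
By (\ref{Lip}) and $B_1\leq W_2$,
\[
 \psi(x_j(t))\Delta_N(t)\leq2\sum_{k\neq j}\one\{x_k^N(t)\neq x_k(t)\}
 \max_{S_j\times S_k}W_2 .
\]
The series of the maxima converges almost surely by (\ref{Mecke}). So
$\Delta_N(t)\to0$ in probability, and $\E\int_0^T\Delta_N(t)dt\to0$.
Thus, with probability tending to one, the rule gives the same decision
for $\bx^N$ and for $\bx$ at each proposal of $j$ in $[0,T]$. It follows
that $\bx$ solves (\ref{SDE}).

By Lemma \ref{easy}, the law $P_\gamma$ of $\sum_j\delta_{x_j(\cdot)}$
solves the martingale problem. As $\sum_j\max_{S_j}\psi<\infty$, it is
the weak limit of the corresponding laws for $\bx^N$, and so it is
measurable in $\gamma$. Hence $\int P_\gamma\,\mu(d\gamma)$ is a
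solution for each $\mu$ carried by $\GC$.

\underline{Uniqueness}. Represent a given solution as in Lemma
\ref{lift} and condition on $\gamma_0$. By Lemma \ref{comp} with
$N'=\infty$, the labelled process is the limit of $\bx^N$. So the
solution equals $\int P_\gamma\,\mu(d\gamma)$, which proves (i).

\underline{The remaining claims}. Lemmas \ref{easy} and \ref{full} give
everything except the strong Markov property. Let $\tau$ be a bounded
stopping time, and let $\mathbb{B}$ be an event of positive probability
determined by time $\tau$. By optional stopping, the law of
$\gamma_{\tau+\cdot}$ under $P_\mu(\,\cdot\,|\mathbb{B})$ solves the
martingale problem. Its initial law is carried by $\GC$. By (i), it is
the average of $P_{\gamma_\tau}$ under $P_\mu(\,\cdot\,|\mathbb{B})$.
This is the strong Markov property at $\tau$. Finite stopping times are
handled by truncation. \hfill$\square$

\section{Non-uniqueness}

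In this section we prove Theorem \ref{2tm}. By Lemma \ref{easy}, it is
enough to find two solutions of (\ref{SDE}) for which the laws of the
configuration at time one differ.

\subsection{Sites and roles}
Let $Q=[-1/2,1/2]^d$, let $\mathbf{e}$ be the first coordinate vector,
and set $a_0=a_1=\one_{Q+10\mathbf{e}}$. Thus each particle receives
proposals at rate one. Each particle will have a \emph{site}
$v\in\mathbb{Z}$ and a \emph{role} $\rho\in\{1,\dots,6\}$, and its type
is the parity of $\rho$. Given their sites and roles, the particles
start independently and uniformly in the cubes
$Q+10(10^7v+10^\rho)\mathbf{e}$.

Consider the $k'$-th jump, $k'\in\{1,2\}$, of a particle $(v,\rho')$.
Consider also a particle $(v+r,\rho)$ of the other type that has made
$k\in\{0,1\}$ jumps. The corresponding argument of the potential in
(\ref{rate}) lies in the cube
\[
 [-3,3]^d+10\big(10^7r+10^\rho-10^{\rho'}+k-k'\big)\mathbf{e}.
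\]
Different quadruples $(r,\rho,\rho',k-k')$ give disjoint cubes. We take
$\phi_i$ constant on each cube and zero elsewhere. So, for each $r$ and
each ordered pair of roles of different types, we can prescribe three
numbers freely: the contributions of a \emph{moved} ($k=1$) and of an
\emph{unmoved} ($k=0$) particle to the energy of a first jump, and the
contribution of an unmoved particle to the energy of a second jump. A
contribution $+\infty$ \emph{forbids} the jump. Those of these numbers
which we do not mention are zero.

Each populated site contains two \emph{walls}, one of role $1$ and one
of role $2$. An unmoved wall forbids the first jump of the other wall
at its site. It also forbids the second jump of each particle of the
other type at its site. Then the walls never move, and no particle
jumps twice. Two roles of each type remain at our disposal.

\subsection{Proving item (iii)}
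Populate every site with the walls and with one \emph{worker} of each
type. Then $M_n(\mu)\leq1$. Let a moved worker at $v+r$ contribute
$1/(1+|r|)$ to the energy of the first jump of the worker of the other
type at $v$. Then $\min\{1;\phi_i\}\in L^q(X)$ for all $q>1$.

Let each worker of type $0$ jump at its first proposal, and keep the
workers of type $1$ at rest. Almost surely, the latter have infinite
energy at all $t>0$, while the former have zero energy. So this is a
solution of (\ref{SDE}). Interchanging the types gives a solution with
a different law. \hfill$\square$

\subsection{The layered state}
Let $\varkappa_n$ be as in item (i); for item (ii) take
$\varkappa_n=n^p$. Set
\[
 D_l=\Big\lfloor\inf_{n\geq1}\varkappa_n2^{l/n}\Big\rfloor,\qquad l\geq1 .
\]
This sequence is nondecreasing. Grouping the $n$ dyadically, we get
\[
 \sum_l\sup_n\frac{2^{-l/n}}{\varkappa_n}\leq
 \sum_{k\geq0}\frac1{\varkappa_{2^k}}\sum_l2^{-l/2^{k+1}}\leq
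 \frac{2}{\log2}\sum_{k\geq0}\frac{2^k}{\varkappa_{2^k}}<\infty .
\]
For $\varkappa_n=n^p$, we have $D_l\geq\mathrm{const}\cdot l^p$ for
large $l$. Hence the numbers
\[
 \eta_l=1/D_l\ \text{ in case (i)},\qquad
 \eta_l=(D_l^{-1}\log D_l)^{1/3}\ \text{ in case (ii)},
\]
which we use for large $l$ only, are summable. Choose
$0=L_0<L_1<\cdots$ with $\sum_{l>L_s}\eta_l\leq4^{-s}$ for $s\geq1$.
Define $s(l)$ by $L_{s(l)-1}<l\leq L_{s(l)}$, and put $m_l=2^{-s(l)}$.
Then
\begin{equation}\label{sum}
 \sum_l\eta_l/m_l<\infty .
\end{equation}

Integers $K_s>L_s$ will be chosen in Lemma \ref{LLN}. Let
$\mathcal{A}_s$, $s\geq1$, be disjoint sets, each consisting of $2K_s$
powers of $3$. Let $\mathcal{B}_s\subset\mathcal{A}_s$ be independent,
uniformly chosen subsets of size $K_s$. The $l$-th \emph{layer} is
\[
 V_l=\{r_1+\dots+r_l:\ r_k\in\mathcal{B}_{s(k)}\text{ are distinct}\}.
\]
Set $\pi(r)=2^{-s}/K_s$ for $r\in\mathcal{A}_s$, and $\pi(r)=0$ for all
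other $r$. Then $\sum_r\pi(r)=2$. The potentials below use only the
contributions $\pm\pi(r)$ and finitely many infinite ones, so they
satisfy (\ref{int}).

An element of $V_l$ has $l$ ternary digits equal to one and no digit
equal to two. This has two consequences. First, a given integer can
belong to only one of the layers, say to $V_l$, and it does so with
probability at most $2^{-l}$. Second, for $v\in V_{l-1}$, the set
\[
 \partial v=\{v+r:\pi(r)>0\}\cap\bigcup_kV_k
\]
lies in $V_l$ and has between $K_{s(l)}-L_{s(l)}$ and $K_{s(l)}$
elements. For all of them $\pi(r)=m_l/K_{s(l)}$.

We populate the sites of $V_l$ for $l\geq l_0$, where $D_{l_0}\geq1$,
with at most $D_l$ particles of each role. Given $(\mathcal{B}_s)$, the
particles are independent; let $\varrho$ be their total intensity. By
H\"older's inequality, the resulting state satisfies
\[
 k^{(n)}_\mu(x_1,\dots,x_n)\leq\E\prod_{k=1}^n\varrho(x_k)
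 \leq\sup_l2^{-l}D_l^n\leq\varkappa_n^n .
\]
From now on we condition on the initial configuration.

\begin{lemma}\label{LLN}
For each $l>l_0$, let there be given $\delta_l>0$ and finitely many
nondecreasing processes $Y:[0,1]\to[0,D_l]$ with continuous means, all
with laws that do not depend on $(K_s)$. Let each $w\in V_l$ carry a
copy $Y_w$ of these processes, independently for different $w$. Then
$(K_s)$ can be chosen so that, with probability at least $1/2$,
\begin{equation}\label{good}
 \Big|\frac1{K_{s(l)}}\sum_{w\in\partial v}Y_w(t)-\E Y(t)\Big|\leq\delta_l
\end{equation}
for all these $Y$ and all $l>l_0$, $v\in V_{l-1}$, $t\in[0,1]$.
\end{lemma}

\begin{proof}
By monotonicity and the continuity of the means, it suffices to get
accuracy $\delta_l/2$ at finitely many $t$. Write $s=s(l)$. By
Hoeffding's inequality, for large $K_s$ this fails at a given $v$ with
probability at most $C_le^{-c_lK_s}$, where $C_l,c_l>0$ do not depend
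on $(K_s)$. There are at most $L_s(K_1+\dots+K_s)^{L_s}$ pairs $(l,v)$
with $s(l)=s$. Choose $K_1,K_2,\dots$ successively, so that the total
probability of failure for these pairs is at most $2^{-s-1}$.
\end{proof}

Both examples follow the same scheme. Each site $v\in V_l$ contains
$D_l$ \emph{workers}, and $O_v(t)$ is the number of those that have
moved by time $t$. The particles at $v$ feel the other sites only
through an energy $H_v(t)$, determined by the noise and by $O_w(t)$,
$w\in\partial v$. Given any family $O=(O_v)$ of nondecreasing
right-continuous functions, compute $H_v$ from it and run the particles
at $v$ under $H_v$. Let $\mathcal{T}(O)_v$ be the resulting count of
moved workers. Each adapted fixed point of $\mathcal{T}$ gives a
solution of (\ref{SDE}).

In both examples $\mathcal{T}$ is nonanticipating and preserves the
pointwise order. Iterate it from $O_v\equiv0$ and from
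$O_v\equiv D_l$, $v\in V_l$. The two sequences are monotone. On a
bounded time interval each coordinate is eventually constant, because a
site has only finitely many proposals there. Since each $\partial v$ is
finite, the limits $O^-\leq O^+$ are adapted fixed points. Let $H^\pm$
be their energies. It is enough to show that
\begin{equation}\label{goal}
 H^+_v(1)\neq H^-_v(1)\quad\text{for }v\in V_{l_0},\text{ on the event (\ref{good})}.
\end{equation}
Indeed, $\sum_{w\in V_{l_0+1}}O_w(1)$ is bounded and can be read off
the configuration at time one. By (\ref{goal}), its mean is strictly
larger for $O^+$ than for $O^-$.

\subsection{Proving item (i)}
Set $t_l=\sum_{k>l}10/(m_kD_k)$, see (\ref{sum}), and take $l_0$ with
$t_{l_0}\leq1$. Put $\delta_{l_0}=1/2$ and
$\delta_l=\delta_{l-1}/(3D_l)$ for $l>l_0$.

Besides the walls, a site of $V_l$ contains $D_l$ workers and $D_l$
\emph{clocks}, all of type $l\bmod2$. A clock jumps at its first
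proposal. Let $C_v(t)$ count the moved clocks at $v$. To the energy of
a worker of the other type at $v$, a moved clock at $v+r$ contributes
$\pi(r)$, and a moved worker at $v+r$ contributes $-\pi(r)$. Thus an
unmoved worker at $v\in V_{l-1}$ jumps with rate
$\min\{1;e^{-H_v(t-)}\}$, where
\[
 H_v=\frac{m_l}{K_{s(l)}}\sum_{w\in\partial v}(C_w-O_w).
\]
Clearly, $\mathcal{T}$ preserves the order.

For $w\in V_l$, let $\underline O_w(t)$ count the workers that have a
proposal in $[0,t]$ with mark at most $e^{-\delta_l}$. Let
$\overline O_w(t)$ count those that have a proposal in $[0,t]$ with
time at most $t_l$ or with mark at most $1/e$. Then
\begin{align*}
 \E(C_w-\underline O_w)(t)&=D_l\big(e^{-te^{-\delta_l}}-e^{-t}\big)\leq D_l\delta_l,
 &&0\leq t\leq1,\\
 \E(C_w-\overline O_w)(t)&=D_l\big(e^{-t_l-(t-t_l)/e}-e^{-t}\big)
 \geq\frac{D_l(t-t_l)}5\geq\frac2{m_l}, &&t_{l-1}\leq t\leq1 .
\end{align*}
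Apply Lemma \ref{LLN} to $C_w$, $\underline O_w$, $\overline O_w$. We
work on the event (\ref{good}) and on the time interval $[0,1]$.

If $O\geq\underline O$, then $H_v\leq(D_l+2)\delta_l\leq\delta_{l-1}$
for $v\in V_{l-1}$, and hence $\mathcal{T}(O)\geq\underline O$. If
$O\leq\overline O$, then $H_v\geq2-2\delta_l\geq1$ on $[t_{l-1},1]$ for
$v\in V_{l-1}$, and hence $\mathcal{T}(O)\leq\overline O$. Therefore
$O^+\geq\underline O$ and $O^-\leq\overline O$. For $v\in V_{l_0}$ this
gives $H_v^+(1)\leq1/2<1\leq H_v^-(1)$, which is (\ref{goal}).
\hfill$\square$

\subsection{Proving item (ii)}
Set $h_l=5\eta_l/m_l$, $t_l=3\sum_{k>l}h_k$ and $\delta_l=1/2$. Take
$l_0$ with $D_{l_0}\geq15$ and $t_{l_0-1}\leq1$.

Besides the walls, a site of $V_l$ contains one \emph{first trigger}
and $D_l$ workers, all of type $0$. It also contains one \emph{second
trigger} and $D_l$ \emph{inhibitors}, all of type $1$. The interactions
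are as follows.
\begin{itemize}
\item The unmoved first trigger forbids the jumps of the second trigger
and of the inhibitors at its site.
\item The unmoved second trigger, and also each moved inhibitor,
forbids the jumps of the workers at its site.
\item A moved worker at $v+r$ contributes $\pi(r)$ to the energy of an
inhibitor at $v$.
\end{itemize}
So $\phi_i\geq0$, and $H_v=m_lK_{s(l)}^{-1}\sum_{w\in\partial v}O_w$
for $v\in V_{l-1}$.

The triggers at $v$ jump at times $\sigma_v<\sigma_v'$, where
$\sigma_v$ and $\sigma'_v-\sigma_v$ are independent standard
exponentials that do not depend on $O$. The earliest jump of an
inhibitor occurs at the first time $\zeta_v>\sigma_v$ at which one of
them has a proposal with mark at most $e^{-H_v(\zeta_v-)}$. Then
$\mathcal{T}(O)_v(t)$ counts the workers that have a proposal in
$(\sigma'_v,\zeta_v\wedge t]$. Increasing $O$ delays $\zeta_v$, so
$\mathcal{T}$ preserves the order.

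For $w\in V_l$, let $\overline Y_w$ be the total number of workers at
$w$ that would move if $H_w\equiv1$. In that case $\zeta_w-\sigma_w$ is
exponential with rate $D_l/e$ and independent of $\sigma'_w-\sigma_w$.
Hence
\[
 \E\overline Y_w\leq D_l\,\E(\zeta_w-\sigma'_w)_+
 \leq\tfrac12D_l\,\E(\zeta_w-\sigma_w)^2=e^2/D_l\leq\tfrac12 .
\]
Next, consider the event that $\sigma_w\in(t_l,t_l+h_l]$, that
$\sigma'_w-\sigma_w\leq h_l$, and that no inhibitor at $w$ has a
proposal in $(t_l,t_{l-1}]$ with mark at most $1/D_l$. Its probability
is at least $e^{-3}h_l^2$. On this event, let $\underline Y_w$ be the
number of workers that have a proposal in $(t_l+2h_l,t_{l-1}]$.
Otherwise set $\underline Y_w=0$. Then
\[
 m_l\,\E\underline Y_w\geq e^{-4}m_lD_lh_l^3\geq2\log D_l .
\]
Apply Lemma \ref{LLN} to $\overline Y_w$ and $\underline Y_w$, regarded
as constant processes, and work on the event (\ref{good}).

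If $O_w\leq\overline Y_w$ for all $w$, then $H_v\leq1$ for all $v$, and
hence $\mathcal{T}(O)_v\leq\overline Y_v$. If
$O_w(t_{l-1})\geq\underline Y_w$ for all $l$ and $w\in V_l$, then for
$v\in V_l$ we have $H_v\geq2\log D_{l+1}-1/2\geq\log D_l$ from time
$t_l$ on. Hence $\mathcal{T}(O)_v(t_{l-1})\geq\underline Y_v$. So $O^-$
satisfies the first bound and $O^+$ the second one. This gives
$H^-_v(1)\leq1<\log15\leq H^+_v(1)$, which is (\ref{goal}).
\hfill$\square$

\section{Slowly Decaying Repulsion}

Here we prove Theorem \ref{3tm}. We show that, over a short time, each
particle depends on finitely many others. This is the
clan-of-ancestors method of \cite{FFG}. The point to be added is that
the particles which remain at rest screen the others, whatever the
density.

Enlarging $\lambda$, we may assume that $A\beta_i\leq\lambda\beta_i$.
For $j$ of type $i$, use the rule
\[
 U_j(\bx,\xi)=\big\{\theta_0\leq a_i(\xi)/a(\xi);\ \
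 \theta_k>\beta_i(x_k-x_j-\xi)\text{ for all }k\text{ of type }1-i\big\}.
\]
Its measure is the one required by (\ref{rate}). Fix the initial
positions $(x_k)$, and take $T$ so small that
\[
 \varepsilon:=e^{(\alpha+2\lambda)T}-e^{\lambda T}<p_0:=e^{-\alpha T}.
\]
Let $n_k$ be the number of proposals of $k$ in $[0,T]$. Call $k$
\emph{idle} if $n_k=0$, which happens with probability $p_0$. Weighting
a Poisson measure by $2^{n_k}$ doubles its intensity and multiplies the
total mass by $e^{\alpha T}$. So, for $f=\beta_i(\cdot-y)$,
(\ref{Mecke}) gives
\begin{equation}\label{eps}
 \E\Big[(2^{n_k}-1)\sum_{z\in S_k}f(z)\Big]
 =\sum_{m\geq0}\frac{(2^me^{\alpha T}-1)T^m}{m!}A^mf(x_k)\leq\varepsilon f(x_k).
\end{equation}

A \emph{query} of a particle $j$ of type $i$ is a nonempty set $I$ of
its proposals in $[0,T]$. Its target is $y=x_j+\sum_{e\in I}\xi_e$, and
it inherits $\theta$ from the last proposal in $I$. A particle $k$ of
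type $1-i$ \emph{threatens} the query if
$\theta_k\leq\max_{z\in S_k}\beta_i(z-y)$. The query is \emph{blocked}
if an idle particle threatens it. Write $j\to k$ if $k$ threatens an
unblocked query of $j$.

\begin{lemma}\label{clan}
Almost surely, the set $J$ of labels reachable from a given $j$ along
arrows, including $j$ itself, is finite.
\end{lemma}

\begin{proof}
A shortest path from $j$ yields distinct labels $j=j_0,\dots,j_n$ and
queries $I_l$ of $j_l$, $l\leq n$, with the following properties for
$l<n$: the query $I_l$ is unblocked, and $j_{l+1}$ threatens $I_l$ but
none of $I_0,\dots,I_{l-1}$. We estimate the mean number of such
chains.

Condition on the times and displacements of the proposals of
$j_0,\dots,j_n$, and fix the queries. Let $y_l$ be the target of $I_l$,
and let $i_l$ be the type of $j_l$. Put
$\beta_{kl}=\beta_{i_l}(x_k-y_l)$ if $k$ has type $1-i_l$, and
$\beta_{kl}=0$ otherwise. Set
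\[
 w_{kl}=\beta_{kl}\prod_{m<l}(1-\beta_{km}),\qquad \Lambda_l=\sum_kw_{kl}.
\]
Note that $\sum_lw_{kl}\leq1$, and that $\Lambda_l$ depends only on the
types and targets of $I_0,\dots,I_l$.

A particle $k$ outside the chain is idle and threatens one of
$I_0,\dots,I_{n-1}$ with probability $p_0\sum_{l<n}w_{kl}$. These
events are independent. So none of them occurs with probability at most
$e^{n+1}\prod_{l<n}e^{-p_0\Lambda_l}$. The requirements on the
particles $k=j_{l+1}$ are independent of these events and of each
other. Since $x_k\in S_k$, such a requirement is met with probability
at most
\[
 \one\{k\text{ has type }1-i_l\}\sum_{z\in S_k}\beta_{i_l}(z-y_l)
 \prod_{m<l}(1-\beta_{km}).
\]

Now sum over $I_n$, average over the proposals of $j_n$, and sum over
$j_n$. By (\ref{eps}), the two factors with $l=n-1$ contribute at most
$\varepsilon\Lambda_{n-1}e^{-p_0\Lambda_{n-1}}\leq\varepsilon/(ep_0)$.
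If $\Lambda_{n-1}=\infty$, they contribute zero. Repeat this for
$j_{n-1},\dots,j_1$, and use $\E\,2^{n_j}=e^{\alpha T}$. The mean number
of chains is then at most $e^{1+\alpha T}(\varepsilon/p_0)^n$, which is
summable in $n$.
\end{proof}

\noindent{\it Proof of Theorem \ref{3tm}.}
Go through the finitely many proposals of the particles of $J$ in
$[0,T]$, in their time order. Together with the previously accepted
proposals of the same particle, each of them forms a query. If the
query is blocked, the rule rejects the proposal, since an idle particle
stays in place. Otherwise the decision depends only on the positions of
the threatening particles, and these belong to $J$.

Hence the paths of the particles of $J$ on $[0,T]$ are the same for all
$\bx^N$ with $N\geq\max J$ and for all solutions of (\ref{SDE}). For
the same reason, $\lim_N\bx^N$ solves (\ref{SDE}) on $[0,T]$. This limit
is adapted and depends measurably on the initial positions. Since $T$
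does not depend on them, the argument can be repeated on $[T,2T]$, and
so on. Thus (\ref{SDE}) has a pathwise unique strong solution from each
$\gamma\in\Gamma^2_*$. Claims (i)--(iii) now follow from Lemmas
\ref{easy} and \ref{lift} as in subsect. \ref{end}. \hfill$\square$

\end{document}
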